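\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}_\infty(\mathcal{D})}
\newcommand{\HD}{\mathcal{H}(\mathbb{D})}
\newcommand{\HC}{\mathcal{H}(\overline{\mathbb{D}})}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
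\newcommand{\mug}{\widehat{\mu}}
\newcommand{\nug}{\widehat{\nu}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\tsi}{\widetilde{\sigma}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fractional Littlewood-Paley formulas for arbitrary weights]
{Littlewood-Paley formulas for fractional derivatives on Bergman spaces induced by arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26A33, 30H20}

\begin{abstract}
A radial weight $\mu$ induces the fractional derivative $D^\mu f(z)=\sum_{n\ge0}\widehat f(n)z^n/\mu_{2n+1}$. For $\mu$ in the two-sided doubling class $\DDD$, Pel\'aez and de la Rosa showed that a radial weight $\om$ satisfies
$$\int_\D|f|^p\om\,dA\asymp\int_\D|D^\mu f|^p\,\mug^{\,p}\om\,dA,\qquad \mug(z)=\int_{|z|}^1\mu(s)\,ds,$$
for all analytic $f$ exactly when $\om\in\DDD$, and they asked about non-radial weights.

We take $\om$ to be an arbitrary weight on the disc and $0<p<\infty$. We prove that the formula holds for all the derivatives $D^\nu$ with $\nug\asymp\mug$ if and only if $\om$ is two-sided doubling on Carleson squares, an explicit density of $\om\mug^p$ is positive, and the polynomials are dense in $A^p_{\om\mug^p}$. An example shows that one derivative alone does not force $\om$ to be doubling. For a Bekoll\'e-Bonami weight $\om$ we prove that the formula holds if and only if $\mu$ is upper doubling. In particular, this answers a question of Pel\'aez and de la Rosa in the affirmative.
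\end{abstract}

\maketitle

\section{Introduction}

We write $\HD$ for the analytic functions in the unit disc $\D$, and $\HC$ for those which are analytic in a neighbourhood of $\overline\D$. A weight is a nonnegative $\om\in L^1(\D)$ which does not vanish almost everywhere. For $0<p<\infty$, the Bergman space $A^p_\om$ is formed by the $f\in\HD$ with
$$\|f\|_\om^p=\int_\D|f(z)|^p\om(z)\,dA(z)<\infty,$$
where $dA$ is normalized area measure. We put $\om(E)=\int_E\om\,dA$. A radial weight is a function $\mu(z)=\mu(|z|)$ with $0\le\mu\in L^1([0,1))$ and $\mug(z)=\int_{|z|}^1\mu(s)\,ds>0$ on $\D$. Its moments $\mu_x=\int_0^1r^x\mu(r)\,dr$ define the fractional derivative
$$D^\mu f(z)=\sum_{n=0}^\infty\frac{\widehat f(n)}{\mu_{2n+1}}z^n,\qquad f(z)=\sum_{n=0}^\infty\widehat f(n)z^n\in\HD.$$
The choice $\mu(r)=\beta(1-r^2)^{\beta-1}$ gives essentially the Hardy-Littlewood derivative of order $\beta$. One writes $\mu\in\DD$ if $\mug(r)\le C\mug(\frac{1+r}2)$ on $[0,1)$, and $\mu\in\Dd$ if $\mug(r)\ge C\mug(1-\frac{1-r}K)$ on $[0,1)$ for some $C,K>1$. Finally, $\DDD=\DD\cap\Dd$.

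The subject of this paper is the Littlewood-Paley formula
\begin{equation}\label{LP}
\int_\D|f(z)|^p\om(z)\,dA(z)\asymp\int_\D|D^\mu f(z)|^p\,\mug(z)^p\om(z)\,dA(z).
\end{equation}
Its analogue for derivatives of integer order holds for a radial $\om$ precisely when $\om\in\DDD$, by a theorem of Pel\'aez and R\"atty\"a \cite{PR21}. The fractional case is the main result of Pel\'aez and de la Rosa \cite[Theorem~1]{PdR}.

\begin{lettertheorem}\label{th:A}
Let $0<p<\infty$, $\mu\in\DDD$, and let $\om$ be a radial weight. Then \eqref{LP} holds for all $f\in\HD$ if and only if $\om\in\DDD$.
\end{lettertheorem}

Later work has dealt with the Bloch space \cite{MPR}, with two-weight fractional derivatives \cite{PRW}, and with the one-sided inequality for integer derivatives \cite{RW}. The weights in those papers are radial.

For non-radial weights, the results we know of concern integer derivatives. For $a\in\D$, with the convention $\arg0=0$, consider the Carleson square and its top
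\begin{align*}
S(a)&=\Big\{re^{i\theta}:|a|\le r<1,\ |\theta-\arg a|\le\tfrac{1-|a|}2\Big\},\\
T_K(a)&=\Big\{z\in S(a):1-|z|>\tfrac{1-|a|}K\Big\}.
\end{align*}
Given a weight $\eta$ and $1<q<\infty$, a function $u\ge0$ belongs to $B_q(\eta)$ if
$$\Big(\int_Su\eta\,dA\Big)^{1/q}\Big(\int_Su^{-q'/q}\eta\,dA\Big)^{1/q'}\le C\eta(S)$$
for all Carleson squares $S$. The class $\BB$ consists of the weights $u\eta$ with $\eta\in\DDD$ and $u\in B_q(\eta)$ for some $q$. When $\eta(z)=(1-|z|)^s$, $s>-1$, we call $u\eta$ a Bekoll\'e-Bonami weight. The integer formula was proved for Bekoll\'e-Bonami weights by Aleman and Constantin \cite{AC}, and for $\BB$ by Pel\'aez and R\"atty\"a \cite{PR24}. Aleman, Pott and Reguera \cite{APR} obtained a converse for weights that are essentially constant on hyperbolic discs of a fixed radius. At the end of \cite{PdR} the authors propose the study of \eqref{LP} for non-radial $\om$, and ask whether it holds for Bekoll\'e-Bonami weights.

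Our aim is a version of Theorem~\ref{th:A} with no hypothesis on $\om$. Following \cite{PR24}, we write $\om\in\DD(\D)$ if $\om(S(a))\le C\om(S(\frac{1+|a|}2e^{i\arg a}))$ for all $a$. We write $\om\in\DDD(\D)$ if, in addition, $\om(S(a))\le C\om(T_K(a))$ for some $K>1$ and all $a$. The radial members of these classes form $\DD$ and $\DDD$.

We also need a density of Beurling-Seip type. Let $\varphi_a(z)=\frac{a-z}{1-\overline az}$, $\rho(a,z)=|\varphi_a(z)|$, $\Delta(a,r)=\{z:\rho(a,z)<r\}$ and $P_a(\xi)=\frac{1-|a|^2}{2\pi|\xi-a|^2}$. Given $\sigma\in\DDD(\D)$, put $U(z)=\sigma(S(z))/(1-|z|)$. For $Z\subset\D$, $a\in\D$ and $0<t<1$, set $r=1-t(1-|a|)$ and
\begin{equation}\label{Lambda}
\Lambda(Z,a,t)=p\sum_{z\in Z,\ |z|<r}\big(1-\rho(a,z)\big)+\int_{\T}P_a(\xi)\log\frac{U(r\xi)}{U(a)}\,|d\xi|.
\end{equation}
Let $\mathcal Z_\delta$ be the family of sets $Z$ such that $\rho(z,z')\ge3\delta$ for distinct $z,z'\in Z$ and $\inf_{z\in Z}\sigma(\Delta(z,\delta))/\sigma(S(z))>0$. We define
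$$d_p(\sigma)=\limsup_{\delta\to0^+}\ \sup_{Z\in\mathcal Z_\delta}\ \liminf_{t\to0^+}\ \inf_{a\in\D}\frac{\Lambda(Z,a,t)}{\log(1/t)}.$$

Two radial weights have the same order, written $\nu\sim\mu$, if $\nug\asymp\mug$. For radial $\om$, Theorem~\ref{th:A} shows that \eqref{LP} holds for $\mu\in\DDD$ if and only if it holds for every $\nu\sim\mu$. We characterize the latter property for all weights.

\begin{theorem}\label{th:main}
Let $\om$ be a weight, $0<p<\infty$ and $\mu\in\DDD$. The following statements are equivalent:
\begin{itemize}
\item[(i)] For each radial weight $\nu\sim\mu$, formula \eqref{LP} with $\nu$ in place of $\mu$ holds for all $f\in\HD$;
\item[(ii)] $\om\in\DDD(\D)$, $d_p(\om\mug^p)>0$, and the polynomials are dense in $A^p_{\om\mug^p}$;
\item[(iii)] There is a Bekoll\'e-Bonami weight $v$ such that $\|f\|_{\om\mug^p}\asymp\|f\|_{v\mug^p}$ for all $f\in\HD$.
\end{itemize}
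\end{theorem}

The constants in (i) may depend on $\nu$ in any way. The density in (ii) is well defined because $\om\mug^p\in\DDD(\D)$, by Lemma~\ref{le:weights} below. Unlike in the radial case, its positivity depends on $p$ and $\mu$; see the end of Section~\ref{sec:prelim}.

Most of the work goes into the next result, where approximation plays no role. It also shows that a single derivative suffices once $\om$ is doubling.

\begin{theorem}\label{th:poly}
Let $\om$ be a weight, $0<p<\infty$ and $\mu\in\DDD$. The following statements are equivalent:
\begin{itemize}
\item[(i)] For each radial weight $\nu\sim\mu$, formula \eqref{LP} with $\nu$ in place of $\mu$ holds for all polynomials;
\item[(ii)] $\om\in\DD(\D)$ and \eqref{LP} holds for all polynomials;
\item[(iii)] $\om\in\DDD(\D)$ and $d_p(\om\mug^p)>0$.
\end{itemize}
\end{theorem}

The question in \cite{PdR} has a positive answer, and we can identify all the admissible $\mu$.

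\begin{theorem}\label{th:BB}
Let $0<p<\infty$. If $\om\in\BB$ and $\mu\in\DD$, then \eqref{LP} holds for all $f\in\HD$. Conversely, if \eqref{LP} holds for a Bekoll\'e-Bonami weight $\om$, a radial weight $\mu$ and all monomials, then $\mu\in\DD$.
\end{theorem}

The following consequence contains Theorem~\ref{th:A} and a fractional version of the result of \cite{APR}.

\begin{corollary}\label{co}
Let $0<p<\infty$ and $\mu\in\DDD$. Assume that the weight $\om$ is radial, or that $\om(z)\asymp\om(w)$ whenever $\rho(z,w)<\frac12$. Then \eqref{LP} holds for all $f\in\HD$ if and only if $\om\in\BB$.
\end{corollary}

One might expect that $\mu$ alone is always enough in Theorem~\ref{th:main}(i). This is false even for $\mu\equiv1$, when $D^\mu f=2(zf)'$.

\begin{theorem}\label{th:example}
There is a weight $\om\notin\DD(\D)$ with the following property. For each $1\le p<\infty$, formula \eqref{LP} holds on $\HD$ for $\mu\equiv1$, but it fails for some radial weight $\nu$ with $\nug(r)\asymp1-r$.
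\end{theorem}

Thus, for general $\om$, the formula for one fixed $\mu$ cannot be characterized by a condition which sees only the size of $\mug$.

The main difficulty in Theorems~\ref{th:main} and~\ref{th:poly} is to extract geometric information about an arbitrary weight from a nonlocal operator with no Leibniz rule. We construct weights $\nu\sim\mu$ as infinite convolutions whose moment functions have prescribed complex zeros. Baire's theorem then turns (i) into resolvent estimates for $z\frac d{dz}$ outside every sector around the positive axis. Consequently the dilations $f(z)\mapsto f(e^{-\tau}z)$ are bounded for complex $\tau$, and this forces $\om$ to be doubling. The passage from resolvents to dilations is the classical construction of an analytic semigroup \cite{Haase}, adapted to $p<1$. Next, a commutator argument shows that \eqref{LP} implies a sampling inequality. Our use of weak limits, Jensen's formula and finite Blaschke products for this inequality follows the ideas of Beurling, Seip \cite{Seip} and Luecking \cite{Lu}; see \cite{BO} for densities relative to a subharmonic weight. The averaged weight $\tom$ below is taken from \cite{PR24}.

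Throughout, $a\lesssim b$ means $a\le Cb$ with $C$ independent of the functions and points involved, and $a\asymp b$ means $a\lesssim b\lesssim a$. Inequalities on $\HD$ allow the value $\infty$.

\section{Preliminary results}\label{sec:prelim}

We abbreviate
$$y_z=1-|z|,\qquad dA_h(z)=\frac{dA(z)}{y_z^2},\qquad k(w,z)=\frac{y_w}{|1-\overline wz|}\le1 .$$
The Forelli-Rudin estimate \cite[Lemma~3.10]{Zhu} reads
\begin{equation}\label{FR}
\int_\D\Big(\frac{y_z}{y_w}\Big)^\e k(w,z)^N\,dA_h(w)\lesssim1,\qquad \e>0,\quad N>1+\e.
\end{equation}
For any radial weight we have $\mu_n^{1/n}\to1$. Hence $D^\mu$ is a bijection of $\HD$ and of $\HC$, with inverse
$$I^\mu f(z)=\int_0^1f(r^2z)\,r\mu(r)\,dr.$$
By uniform convergence of Taylor series, \eqref{LP} holds for polynomials if and only if it holds on $\HC$.

\subsection{Doubling weights}

Given a radial weight $\mu$, let $M(t)=\mug(1-t)$ for $0<t\le1$, and $M(t)=\mug(0)$ for $t>1$. The following facts are contained in \cite[Lemmas~A and~B]{PdR}.

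\begin{letterlemma}\label{le:radial}
A radial weight $\mu$ belongs to $\DD$ if and only if $\mu_x\lesssim\mu_{2x}$ for $x\ge1$. In this case $\mu_x\asymp M(1/x)$ for $x>0$, and there is $\alpha>0$ such that $M(t)\lesssim(t/s)^\alpha M(s)$ for $0<s\le t$. If $\mu\in\Dd$, there is $\beta>0$ such that $M(s)\lesssim(s/t)^\beta M(t)$ for $0<s\le t\le2$.
\end{letterlemma}

Let $\mu\in\DD$, and define $c_n\ge0$ by $c_0+\dots+c_n=M(\frac1{n+1})^{-p}$. By Lemma~\ref{le:radial},
$$\sum_nc_nx^n=(1-x)\sum_nM\big(\tfrac1{n+1}\big)^{-p}x^n\asymp M(1-x)^{-p},\qquad0\le x<1.$$
Taking $x=|z|^p$, we get for every weight $\om$ that
\begin{equation}\label{transfer}
\|f\|_\om^p\asymp\sum_{n=0}^\infty c_n\|z^nf\|^p_{\om\mug^p},\qquad f\in\HD.
\end{equation}

For a weight $\om$, put $W(a)=\om(S(a))$ and $\tom(a)=W(a)/y_a^2$. Let $B(\xi,t)=\{z\in\D:|z-\xi|<t\}$. Comparing these sets with Carleson squares, we see that $\om\in\DD(\D)$ if and only if $\om(B(\xi,2t))\lesssim\om(B(\xi,t))$ for $\xi\in\T$ and $t>0$. In that case iteration gives $\gamma>0$ such that
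\begin{equation}\label{doub}
\om(\{z:k(a,z)\ge1/R\})\lesssim R^\gamma W(a)\quad(R\ge1),\qquad W(z)\lesssim k(a,z)^{-\gamma}W(a).
\end{equation}

\begin{lemma}\label{le:weights}
A weight $\om\in\DD(\D)$ belongs to $\DDD(\D)$ if and only if there is $r<1$ such that
\begin{equation}\label{rev}
W(a)\lesssim\om(\Delta(a,r)),\qquad a\in\D.
\end{equation}
In this case the following statements hold:
\begin{itemize}
\item[(i)] There are $\e,L>0$ such that $\Xi(w,z)=(y_w/y_z)^\e k(w,z)^L$ satisfies
$$\int_\D\Xi(w,z)(\om+\tom)(z)\,dA(z)\lesssim W(w),\qquad \Xi(w,z)W(z)\lesssim W(w);$$
\item[(ii)] $\tom$ is a Bekoll\'e-Bonami weight;
\item[(iii)] If $\mu\in\DD$ and $\sigma=\om\mug^p$, then $\sigma\in\DDD(\D)$ and $\tsi\asymp\tom\mug^p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $T_K(a)\subset\Delta(a,r)$ for some $r=r(K)$. Conversely, given $r$, there are $c$ and $K$ such that $\Delta(b,r)\subset T_K(a)$ when $\arg b=\arg a$ and $y_b=cy_a$, and then $W(b)\asymp W(a)$. This proves the first assertion.

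(i) We may take $K$ to be an integer. The set $S(a)\setminus T_K(a)$ is a union of $K$ Carleson squares with disjoint interiors, and its mass is at most a fixed fraction, less than one, of $W(a)$. Iteration gives $\e>0$ such that $\om(\{z\in S(a):y_z<ty_a\})\lesssim t^{2\e}W(a)$. Hence $\int_{S(a)}y_z^{-\e}\om\,dA\lesssim y_a^{-\e}W(a)$. Summing over the sets where $k(w,z)\asymp2^{-j}$ and using \eqref{doub}, we obtain the integral estimate for $\om$ with $L=\gamma+1$. The estimate for $\tom$ follows from \eqref{rev} and Fubini's theorem. The pointwise estimate follows from \eqref{rev} by restricting the integral to $\Delta(z,r)$.

(ii) By (i), $\tom$ is integrable and $\tom(S(a))\lesssim\tom(a)y_a^2$. By \eqref{doub}, $\tom(z)\gtrsim(y_z/y_a)^\gamma\tom(a)$ on $S(a)$. Thus $\tom\in B_q(1)$ for $q>\gamma+1$.

(iii) It suffices to note that
\[\sigma(S(a))\le\mug(a)^pW(a)\lesssim\mug(a)^p\om(T_K(a))\lesssim\sigma(T_K(a)).\qedhere\]
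\end{proof}

\subsection{Coefficient multipliers}

Let $\R=z\frac d{dz}$, so that $b(\R)f=\sum_nb(n)\widehat f(n)z^n$. We write $[f]=\sup_{z\in\D}|f(z)|^pW(z)$. Kernel estimates related to \eqref{kernel} below appear in \cite{PRWW}.

\begin{lemma}\label{le:mult}
Let $\Theta:(0,2]\to(0,\infty)$ and $b\in C^\infty([0,\infty))$ satisfy
$$\Theta(s)\le C\max\Big\{\frac st,\frac ts\Big\}^\alpha\Theta(t),\qquad|b^{(j)}(x)|\le\frac{C_j}{(1+x)^j}\,\Theta\Big(\frac1{1+x}\Big),\quad j\ge0.$$
Then, for each integer $N>\alpha$,
\begin{equation}\label{kernel}
\big|b(\R)(1-\zeta)^{-N}\big|\lesssim\Theta(|1-\zeta|)\,|1-\zeta|^{-N},\qquad\zeta\in\D.
\end{equation}
If $\om\in\DDD(\D)$ and $f\in\HD$, then
\begin{equation}\label{multnorm}
\int_\D|b(\R)f|^p(\om+\tom)\,dA\lesssim\int_\D|f(w)|^p\Theta(y_w)^p\,\tom(w)\,dA(w).
\end{equation}
If, moreover, $\Theta$ is nonincreasing, then
\begin{equation}\label{multsup}
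|b(\R)f(z)|^pW(z)\lesssim\Theta(y_z)^p[f],\qquad z\in\D.
\end{equation}
The constants depend on $b$ and $\Theta$ only through $\alpha$, $C$ and the $C_j$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\{\psi_j\}_{j\ge0}$ on $[0,\infty)$, with $\psi_0$ supported in $[0,2]$ and $\psi_j(x)=\psi(2^{-j}x)$ supported in $[2^{j-1},2^{j+1}]$ for $j\ge1$. Put
$$K_j(\zeta)=\sum_n\psi_j(n)b(n)\binom{n+N-1}{N-1}\zeta^n.$$
Multiplication by $(1-\zeta)^l$ replaces the coefficients by their $l$-th differences, so
$$|K_j(\zeta)|\lesssim\Theta(2^{-j})2^{jN}\min\{1,(2^j|1-\zeta|)^{-l}\}.$$
Summing over $j$, with $l>N+\alpha$, gives \eqref{kernel}.

Next we show that, for any $\e,L>0$ and $\Xi(w,z)=(y_w/y_z)^\e k(w,z)^L$,
\begin{equation}\label{point}
\begin{split}
|b(\R)f(z)|^p&\lesssim\sup_{w\in\D}|f(w)|^p\Theta(y_w)^p\,\Xi(w,z)\\
&\lesssim\int_\D|f(w)|^p\Theta(y_w)^p\,\Xi(w,z)\,dA_h(w).
\end{split}
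\end{equation}
The second inequality is the sub-mean value property on $\Delta(w,\frac12)$. For the first, assume that the supremum is finite and fix an integer $N>1+\alpha+(\e+L)/p$. Then $|f(w)|y_w^{N-2}$ is integrable, so
$$f(z)=(N-1)\int_\D\frac{f(w)(1-|w|^2)^{N-2}}{(1-\overline wz)^N}\,dA(w).$$
Applying $b(\R)$ and \eqref{kernel}, we get
$$|b(\R)f(z)|\lesssim\int_\D|f(w)|\Theta(y_w)k(w,z)^{N-\alpha}\,dA_h(w),$$
and \eqref{FR} yields \eqref{point}.

Now \eqref{multnorm} follows from \eqref{point}, Fubini's theorem and Lemma~\ref{le:weights}(i). If $\Theta$ is nonincreasing, then
$$\Theta(y_w)\lesssim k(w,z)^{-\alpha}\Theta(|1-\overline wz|)\le k(w,z)^{-\alpha}\Theta(y_z).$$
So \eqref{multsup} follows from Lemma~\ref{le:weights}(i) and \eqref{point} with $L+\alpha p$ in place of $L$.
\end{proof}

Let $\mu\in\DD$. For $x\ge1$ and $j\ge0$ we have
$$\int_0^1r^x\Big(\log\frac1r\Big)^j\mu(r)\,dr\lesssim x^{-j}\mu_{x/2}\lesssim x^{-j}\mu_x.$$
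Thus Lemma~\ref{le:mult} applies to $b(x)=\mu_{2x+1}$ with $\Theta=M$. Differentiating the reciprocal, we find that $m(x)=1/\mu_{2x+1}$ satisfies
\begin{equation}\label{symbol}
|m^{(j)}(x)|\lesssim(1+x)^{-j}m(x),\qquad x\ge0.
\end{equation}
So the lemma also applies to $D^\mu=m(\R)$, with $\Theta=1/M$.

\begin{proposition}\label{pr:suff}
Let $\om\in\DDD(\D)$, $\mu\in\DD$ and $\sigma=\om\mug^p$. Then
\begin{equation}\label{tilde}
\|f\|_\om\lesssim\|f\|_{\tom}\asymp\|D^\mu f\|_{\tsi},\qquad\|f\|_\sigma\lesssim\|f\|_{\tsi},\qquad f\in\HD.
\end{equation}
If $X$ is $\HD$ or $\HC$, and $\|g\|_{\tsi}\lesssim\|g\|_\sigma$ for $g\in X$, then \eqref{LP} holds on $X$.
\end{proposition}

\begin{proof}
For \eqref{tilde}, apply \eqref{multnorm} to the identity and $I^\mu$ with the weight $\om$, and to the identity and $D^\mu$ with the weight $\sigma$. If $\|g\|_{\tsi}\lesssim\|g\|_\sigma$ on $X$, then \eqref{transfer} gives $\|f\|_{\tom}\lesssim\|f\|_\om$ on $X$. Hence $\|f\|_\om\asymp\|f\|_{\tom}\asymp\|D^\mu f\|_{\tsi}\asymp\|D^\mu f\|_\sigma$.
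\end{proof}

\subsection{Sampling weights}

\begin{proposition}\label{pr:density}
Let $\sigma\in\DDD(\D)$. Then $\|f\|_{\tsi}\lesssim\|f\|_\sigma$ for all $f\in\HC$ if and only if $d_p(\sigma)>0$.
\end{proposition}

\begin{proof}
In this proof $W(z)=\sigma(S(z))$, and we write \eqref{Lambda} as $\Lambda=p\Sigma+J$. By \eqref{doub},
$$\Big|\log\frac{U(z)}{U(a)}\Big|\lesssim1+\log\frac{|1-\overline az|^2}{y_ay_z}.$$
Since $\int_{\T}P_a(\xi)\log|1-\overline a\xi|\,|d\xi|=\log(1-|a|^2)$, it follows that
\begin{equation}\label{logU}
\int_{\T}P_a(\xi)\Big|\log\frac{U(r\xi)}{U(a)}\Big|\,|d\xi|\le C_0\Big(1+\Big|\log\frac{1-r}{y_a}\Big|\Big),\qquad a\in\D,\ 0<r<1.
\end{equation}

\emph{Sufficiency.} Assume $d_p(\sigma)>0$. Since $(1-6\delta)p\Sigma+J=(1-6\delta)\Lambda+6\delta J$, by \eqref{logU} we can fix $c>0$, a small $\delta$ and $Z\in\mathcal Z_\delta$ such that
\begin{equation}\label{gap}
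(1-6\delta)p\Sigma+J\ge c\log(1/t)
\end{equation}
for all $a$ and all small $t$. The constants below may depend on $\delta$ and $Z$, and they depend on $t$ only when this is indicated.

Let $f\in\HC$. For each $z\in Z$ choose $z^*\in\Delta(z,\delta)$ such that $|f(z^*)|^p$ is at most the $\sigma$-average of $|f|^p$ over $\Delta(z,\delta)$. The points $z^*$ are $\delta$-separated, and
\begin{equation}\label{star}
\sum_{z\in Z}|f(z^*)|^pW(z)\lesssim\|f\|_\sigma^p.
\end{equation}
Put $r=1-ty_a$ and
$$Z_a=\{z\in Z:y_z\ge Kty_a,\ |1-\overline az|\le y_a/t\}.$$
Here $K=K(\delta)$ is so large that $z^*/r\in\Delta(z,2\delta)$ for $z\in Z_a$. For small $t$ we also have $a/r\in\Delta(a,\delta)$.

The points outside $Z_a$ contribute $O(1)$ to $\Sigma$. Indeed, $1-\rho(a,z)\lesssim y_ay_z/|1-\overline az|^2$. By separation, each layer $s<y_z\le2s$ contributes $O(1)$, and its points with $|1-\overline az|>y_a/t$ contribute $O(\min\{t,y_a/s\})$. We sum the first bound over the dyadic $s$ between $ty_a$ and $Kty_a$, and the second over the dyadic $s\ge ty_a$.

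Moving one of two points by pseudohyperbolic distance $\eta$ multiplies $1-\rho$ by at least $1-2\eta$. Therefore
$$\sum_{z\in Z_a}\log\frac1{\rho(a/r,z^*/r)}\ge(1-6\delta)\Sigma-O(1).$$
Also $|P_{a/r}-P_a|\lesssim tP_a$. By \eqref{logU}, replacing $P_a$ by $P_{a/r}$ changes $J$ by $O(1)$.

Suppose that $g\in\HC$ vanishes at $z^*$ for all $z\in Z_a$. Apply the Poisson-Jensen formula to $g(r\,\cdot)$ at $a/r$, and use \eqref{gap} and the concavity of the logarithm. This gives
\begin{equation}\label{jensen}
|g(a)|^pU(a)\lesssim t^c\int_{\T}P_a(\xi)|g(r\xi)|^pU(r\xi)\,|d\xi|.
\end{equation}
The nodes $\varphi_a(z^*)$, $z\in Z_a$, are separated and lie in a compact subset of $\D$ which depends only on $t$. Fix an integer $N\ge\gamma/p$. Lagrange interpolation gives a polynomial $q$ such that $Q(w)=(\frac{y_a}{1-\overline aw})^Nq(\varphi_a(w))$ agrees with $f$ at these $z^*$ and
$$|Q(w)|^p\le C(t)\,k(a,w)^\gamma\sum_{z\in Z_a}|f(z^*)|^p.$$
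By \eqref{jensen} for $g=f-Q$, and by \eqref{doub},
$$|f(a)|^pU(a)\le Ct^c\int_{\T}P_a(\xi)|f(r\xi)|^pU(r\xi)\,|d\xi|+\frac{C(t)}{y_a}\sum_{z\in Z_a}|f(z^*)|^pW(z).$$
We integrate against $dA(a)/y_a$. The mean of $P_a(\xi)$ over $\arg a$ is $\frac1{2\pi}$, and $\frac{d|a|}{1-|a|}=\frac{dr}{1-r}$. For each $z$, the set $\{a:z\in Z_a\}$ has $A_h$-measure at most $C(t)$. Hence, by \eqref{star},
$$\|f\|_{\tsi}^p\le Ct^c\|f\|^p_{\tsi}+C(t)\|f\|_\sigma^p.$$
Since $\|f\|_{\tsi}<\infty$, a small $t$ gives the desired inequality.

\emph{Necessity.} For small $\delta$, let $E=\{z:\sigma(\Delta(z,\delta))\ge\delta^3W(z)\}$, and let $Z$ be a maximal $3\delta$-separated subset of $E$. Then $Z\in\mathcal Z_\delta$. Now the constants are independent of $\delta$ unless indicated. The set $\Delta(u,\frac12)\setminus E$ is covered by $O(\delta^{-2})$ discs $\Delta(z,\delta)$ centred in it, so
\begin{equation}\label{offE}
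\sigma(\Delta(u,\tfrac12)\setminus E)\lesssim\delta W(u),\qquad u\in\D.
\end{equation}

Fix $a$ and $t$, and put $s_0=ty_a=1-r$. Let $f\in\HD$ vanish on $Z\cap\{|z|<r\}$, and set $G(s)=\int_{\{y_u>s\}}|f|^p\tsi\,dA$. Let $K\ge100$, $s_0\le s\le1/K$ and $g(w)=f((1-s)w)$. We estimate $g$ in two regions.

If $y_w\ge Ks$, then $\rho(w,(1-s)w)\le1/K$, so $|g(w)|^p\lesssim\int_{\Delta(w,1/2)}|f|^p\,dA_h$. If also $w\in E$, then $f$ has a zero in $\Delta(w,3\delta)$, and Cauchy's estimate improves this bound by the factor $(\delta+1/K)^p$.

If $y_w<Ks$, we use $|g(w)|^p\lesssim\int_{\Delta((1-s)w,1/2)}|f|^p\,dA_h$. The points $u$ of this disc satisfy $s/3<y_u\le4Ks$ and $k(u,w)\gtrsim1$.

Fubini's theorem, \eqref{doub} and \eqref{offE} now give
$$\|g\|_\sigma^p\lesssim\big(\delta+(\delta+1/K)^p\big)G(s/3)+G(s/3)-G(4Ks).$$
On the other hand, a change of variable and the hypothesis give
$$G(4Ks)\le G(2s)\lesssim\|g\|_{\tsi}^p\lesssim\|g\|^p_\sigma.$$
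Fix $K$ large. For all small $\delta$ we obtain $G(4Ks)\le\theta G(s/3)$, with $\theta<1$ independent of $\delta$. This inequality is trivial for $s>1/K$. Its case $s=s_0$ gives $G(s_0/3)\lesssim G(s_0/3)-G(4Ks_0)$. So iteration provides $c>0$, independent of $\delta$, such that
\begin{equation}\label{growth}
G(y_a/3)\lesssim t^cG(s_0/3)\lesssim t^c\int_{\{s_0/3<y_u\le4Ks_0\}}|f(u)|^pU(u)\,\frac{dA(u)}{y_u}.
\end{equation}

Let $B$ be the Blaschke product with zeros $Z\cap\{|z|<r\}$, and let $h$ be the outer function with $|h(\xi)|^p=1/U(r\xi)$ on $\T$. Choose
$$f(z)=B(z)h(z)\,y_a^{1/p}(1-\overline az)^{-2/p}.$$
By \eqref{logU}, $|h|^pU\asymp1$ on the annulus in \eqref{growth}, so the last integral is $O(1)$. By subharmonicity, $|f|^pW(a)\lesssim t^c$ on $\overline{\Delta(a,1/4)}$.

At most one zero of $B$ lies in $\Delta(a,\delta)$. Let $B_1$ be $B$ with the corresponding factor, if any, removed. The maximum principle gives
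$$|B_1(a)|^pe^{-J}=|B_1(a)h(a)|^pU(a)\lesssim t^c.$$
For $\rho\ge\delta$ we have $\log\frac1\rho\le1-\rho+C(\delta)(1-\rho)^2$, and $\sum_{z\in Z}(1-\rho(a,z))^2\le C(\delta)$ by separation. Hence $\Lambda(Z,a,t)\ge c\log\frac1t-C(\delta)$, and therefore $d_p(\sigma)\ge c$.
\end{proof}

To illustrate the density, let $Z=\{z_j\}$ be a separated sequence such that the discs $\Delta(z_j,\frac12)$ cover $\D$. Let $\Delta_j=\Delta(z_j,r_j)$ with $\frac12\ge r_j\to0$, and put $\om=\sum_jy_{z_j}^2A(\Delta_j)^{-1}\chi_{\Delta_j}$. Then $W(a)\asymp y_a^2$ and $\om\in\DDD(\D)$. For small $\delta$ we have $Z\in\mathcal Z_\delta$. Up to finitely many points, each member of $\mathcal Z_\delta$ arises from a subset of $Z$ by moving every point less than $2\delta$. So, if $\mug(r)\asymp(1-r)^\beta$, then
$$d_p(\om\mug^p)=pD-1-\beta p,\qquad D=\liminf_{t\to0^+}\inf_{a\in\D}\frac{\Sigma}{\log(1/t)}<\infty,$$
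where $\Sigma$ is the sum in \eqref{Lambda}. By Theorem~\ref{th:poly}, formula \eqref{LP} holds for polynomials exactly when $\beta<D-\frac1p$.

\section{Proof of Theorem~\ref{th:BB}.}

We use the following result from \cite{PR24} (Theorem~4 and Section~2 of the arXiv version).

\begin{lettertheorem}\label{th:PR}
If $\om\in\BB$ and $0<p<\infty$, then $\om\in\DDD(\D)$ and $\|f\|_\om\asymp\|f\|_{\tom}$ for all $f\in\HD$.
\end{lettertheorem}

\begin{proof}[Proof of Theorem~\ref{th:BB}]
Let $\om=u\eta$ with $\eta\in\DDD$ and $u\in B_q(\eta)$, and let $\mu\in\DD$. By Lemma~\ref{le:weights}(iii), $\eta\mug^p\in\DDD$ and $(\eta\mug^p)(S(a))\asymp\mug(a)^p\eta(S(a))$. Since $\mug\le\mug(a)$ on $S(a)$, it follows that $u\in B_q(\eta\mug^p)$. Thus $\om\mug^p\in\BB$. Theorem~\ref{th:PR} and Proposition~\ref{pr:suff} give \eqref{LP} on $\HD$.

For the converse, let $\eta(z)=y_z^s$ and $\Omega(t)=\om(\{y_z\le t\})$. Since $\om\in\DD(\D)$, we have $\Omega(2t)\lesssim\Omega(t)$. So \eqref{LP} for $f=z^n$, $n\ge2$, gives
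$$\int_\D|z|^{np}\mug^p\om\,dA\lesssim\mu_{2n+1}^p\int_\D|z|^{np}\om\,dA\lesssim\mu_{2n}^p\,\Omega(1/n).$$
By H\"older's inequality, $\om(E)/\om(S)\gtrsim(\eta(E)/\eta(S))^q$ for measurable subsets $E$ of a Carleson square $S$. Hence $\om(\{r^{5/4}\le|z|\le r\})\gtrsim\Omega(1-r)$ for $\frac12\le r<1$, and therefore
$$r^{5n/4}\mug(r)\lesssim\mu_{2n},\qquad\tfrac12\le r\le1-\tfrac1n.$$
The estimates at the two endpoints extend this to $0\le r<1$. Consequently
$$\mu_{3n/2}=\frac{3n}2\int_0^1r^{3n/2-1}\mug(r)\,dr\lesssim\mu_{2n}.$$
Moments are log-convex, so $\mu_x\asymp\mu_{x+2}$. It follows that $\mu_x\lesssim\mu_{4x/3}$ for $x\ge1$, and $\mu\in\DD$ by Lemma~\ref{le:radial}.
\end{proof}

\section{Proof of Theorem~\ref{th:poly}.}

In this section $\mu\in\DDD$, $\om$ is a weight and $\sigma=\om\mug^p$. The first two results will show that (i) makes $\om$ doubling.

\begin{proposition}\label{pr:dilation}
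Let $X$ be $\HD$ or $\HC$, and assume that \eqref{LP} holds on $X$ for every $\nu\sim\mu$. Then, for all $\theta_0<\pi/2$ and $R_0>0$,
\begin{equation}\label{dil}
\|f(e^{-\tau}\,\cdot)\|_\om\lesssim\|f\|_\om,\qquad f\in X,\quad|\arg\tau|\le\theta_0,\quad0<|\tau|\le R_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\LL=2\R+1$. For a function $b$ which is bounded on the odd positive integers, let $\|b\|_*\in[0,\infty]$ be the best constant in $\|b(\LL)f\|_\om\le C\|f\|_\om$, $f\in X\cap A^p_\om$. This quantity is submultiplicative and dominates each $|b(2n+1)|$. Its power $\min\{p,1\}$ is subadditive. By Fatou's lemma, it is lower semicontinuous under uniform convergence on the odd positive integers.

\emph{Step 1.} Let $P$ be a polynomial with nonnegative coefficients, $P(1)=1$ and $\e=P(0)\in(0,1)$. Put $R(x)=P(\frac1{1+x})$. We claim that $\|R(\cdot/a)\|_*$ and $\|1/R(\cdot/a)\|_*$ are finite for every $a>0$, and bounded as $a\to\infty$.

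Define $0=a_0<a_1<\cdots$ by $\mu_{a_j}=\e^j\mu_0$. By Lemma~\ref{le:radial}, $a_i/a_j\lesssim\e^{(j-i)/\alpha}$ for $1\le i\le j$. Consider the compact metrizable space $\mathcal K=\prod_{j\ge1}[a_j,a_{j+1}]$. For $x>0$ we have
$$\e\le R(x)\le1,\qquad|\log R(x)|\lesssim x,\qquad|\log(R(x)/\e)|\lesssim1/x.$$
If $\mathbf b=(b_j)\in\mathcal K$ and $a_n<x\le a_{n+1}$, then $\sum_{j<n}b_j/x+\sum_{j>n}x/b_j\lesssim1$. Hence, uniformly in $\mathbf b$,
\begin{equation}\label{product}
\prod_{j\ge1}R(x/b_j)\asymp\e^n\asymp\mu_x.
\end{equation}

The function $R$ is the Laplace transform of a probability measure on $[0,\infty)$, namely $\e\delta_0$ plus a finite mixture of gamma densities. Let $Y_0,Y_1,\dots$ be independent random variables with this law, and put $Y=\sum_{j\ge1}Y_j/b_j$, which has finite mean. The singular part of the law of $Y$ has mass at most $\e^n$ for every $n$. Thus $e^{-Y}$ has a density $\nu^{\mathbf b}$ on $(0,1)$, whose moment of order $x$ is the product in \eqref{product}. By Lemma~\ref{le:radial}, $\nu^{\mathbf b}\sim\mu$.

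If $\nu,\nu'\sim\mu$, then $\|I^\nu g\|_\om\asymp\|g\|_\sigma\asymp\|I^{\nu'}g\|_\om$ on $X$. So the quotient of their moment functions has finite $\|\cdot\|_*$. Applying this to the densities of $e^{-Y}$ and $e^{-Y-Y_0/a}$ proves the finiteness in the claim.

Next, let $F_n$ be the set of $\mathbf b\in\mathcal K$ such that
$$\|D^{\nu^{\mathbf b}}f\|_\sigma\le n\|f\|_\om\quad\text{and}\quad\|I^{\nu^{\mathbf b}}f\|_\om\le n\|f\|_\sigma,\qquad f\in X.$$
These sets cover $\mathcal K$. Each moment of $\nu^{\mathbf b}$ is continuous in $\mathbf b$, so by \eqref{product} and Fatou's lemma they are closed. By Baire's theorem, there are $n$, $J$ and $b_1,\dots,b_J$ such that $F_n$ contains every point of $\mathcal K$ with these first $J$ coordinates. For $j>J+1$ and $a\in[a_j,a_{j+1}]$, it therefore contains both
\begin{gather*}
(b_1,\dots,b_J,a_{J+1},\dots,a_{j-1},a,a_{j+1},a_{j+2},\dots),\\
(b_1,\dots,b_J,a_{J+1},\dots,a_{j-1},a_{j+1},a_{j+2},\dots).
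\end{gather*}
The quotient of the corresponding moment functions is $R(x/a)$. Hence $\|R(\cdot/a)^{\pm1}\|_*\le n^2$, and the claim is proved.

\emph{Step 2.} We show that, for each $\phi_0>0$,
\begin{equation}\label{resolvent}
\Big\|\frac\lambda{\lambda-\cdot}\Big\|_*\lesssim1,\qquad|\lambda|\ge\tfrac12,\quad\phi_0\le|\arg\lambda|\le\pi.
\end{equation}
Write $u=1/(1+x/a)$. Step~1 with $P(u)=\frac{1+u}2$ shows that $\|u\|_*$ is finite, and bounded as $a\to\infty$. Fix $0<\phi<2\pi$ and let $u_0=1/(1+2e^{i\phi})$. Since $u_0\notin[0,\infty)$, there is an integer $l\ge1$ with $\re u_0^l\le0$. Then Step~1 applies to a positive multiple $P$ of $(u^l-u_0^l)(u^l-\overline{u_0}^{\,l})$. For $\lambda=2ae^{i\phi}$,
$$\frac a{\lambda-x}=\frac{uu_0}{u-u_0}=\frac{Q(u)}{P(u)},$$
where $Q$ is a polynomial independent of $a$. So the left side of \eqref{resolvent} is finite for each $\lambda\notin[0,\infty)$, and bounded as $\lambda\to\infty$ along each ray $\arg\lambda=\phi$.

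Suppose that it is at most $K\ge1$ at $\lambda_0$. The expansion
$$\frac1{\lambda-x}=\sum_{j\ge0}\frac{(\lambda_0-\lambda)^j}{(\lambda_0-x)^{j+1}}$$
bounds it by $C(p)K$ for $|\lambda-\lambda_0|\le|\lambda_0|/(2K)$. Compactness of the set of directions gives \eqref{resolvent} for large $|\lambda|$. Compactness of the remaining region gives the rest.

\emph{Step 3.} Choose $\phi_0>0$ with $\theta_0+3\phi_0\le\pi/2$, and assume first that $|\tau|\le1$. Let $\Gamma$ be the boundary of $\{|\lambda|<1/|\tau|\}\cup\{|\arg\lambda|<2\phi_0\}$. For $f\in X$ and $z\in\D$, the function $G_z(\lambda)=\lambda(\lambda-\LL)^{-1}f(z)$ is analytic off $[1,\infty)$. Cauchy's formula, applied to each Taylor coefficient, gives
$$e^{-\tau}f(e^{-2\tau}z)=\frac1{2\pi i}\int_\Gamma e^{-\tau\lambda}G_z(\lambda)\frac{d\lambda}\lambda.$$
On $\Gamma$ we have $|e^{-\tau\lambda}|\lesssim e^{-|\tau\lambda|\sin\phi_0}$. For $j\ge0$ put
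\begin{align*}
\Gamma_j&=\Gamma\cap\{2^j\le|\tau\lambda|<2^{j+1}\},\\
V_j&=\{2^{j-1}\le|\tau\lambda|\le2^{j+2},\ |\arg\lambda|\ge\phi_0\}.
\end{align*}
Since $|G_z|^p$ is subharmonic, there is $c>0$ such that
$$|f(e^{-2\tau}z)|^p\lesssim\sup_je^{-c2^j}\sup_{\Gamma_j}|G_z|^p\lesssim\sum_j\frac{e^{-c2^j}}{A(V_j)}\int_{V_j}|G_z(\lambda)|^p\,dA(\lambda).$$
Integrating against $\om(z)\,dA(z)$ and using \eqref{resolvent}, we get \eqref{dil} for $R_0=2$. The general case follows by iteration.
\end{proof}

\begin{lemma}\label{le:doubling}
If \eqref{LP} and \eqref{dil} hold on $\HC$, the latter for all $\theta_0<\pi/2$ and $R_0>0$, then $\om\in\DD(\D)$.
\end{lemma}

\begin{proof}
We work at the boundary point $1$; all constants are invariant under rotations of $\om$. For a large integer $n$, put
$$u(z)=\sqrt{1+n^2(1-z)},\qquad f(z)=z^ne^{-u(z)},\qquad\ell(z)=|u(z)|/n^2.$$
Then $f\in\HC$, $1\le|u|\le2n$ and $|\arg u|\le\pi/4$. Hence
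$$\re\frac{zf'(z)}{f(z)}=\re\Big(n-\frac u2+\frac{1+n^2}{2u}\Big)\ge\frac{n^2}{3|u|}.$$
Let $0<r<1$ and $x=(1-r)/\ell(z)$. For $r\le s\le1$ we have $|u(sz)|^2\le(1+x)|u(z)|^2$. Integration along the radius gives
$$|f(r^2z)|\le|f(rz)|\le|f(z)|\exp\Big(-\frac x{3\sqrt{1+x}}\Big).$$
Since $\mu\in\DD$, it follows that $|I^\mu f(z)|\lesssim M(\ell(z))|f(z)|$. So \eqref{LP}, applied to $I^\mu f$, yields
$$\int_\D|f|^pM(y_z)^p\om\,dA\le C\int_\D|f|^pM(\ell)^p\om\,dA.$$
Since $\mu\in\Dd$, there is $K$ such that $M(y_z)^p\ge2CM(\ell(z))^p$ whenever $y_z>K\ell(z)$. Thus at least half of the last integral comes from $\{y_z\le K\ell(z)\}$. Moreover, $M(n^{-2})\le M(\ell)\lesssim|u|^\alpha M(n^{-2})$ and $|f|\le e^{-|u|/\sqrt2}$. Therefore
\begin{equation}\label{Ej}
\|f\|_\om^p\lesssim\sum_{j=1}^{2n}e^{-pj/2}\om(E_j),\qquad E_j=\{z:y_z\le K\ell(z),\ j\le|u(z)|<j+1\}.
\end{equation}

On $E_j$ we have $y_z\le2Kj/n^2\le4K/n$ and $|\arg z|\le\pi|1-z|\le4\pi j^2/n^2$. Put $s=j^2/(100n^2)$. Then $E_j$ is covered by a bounded number of sectors $|\arg z-\theta|\le s$ with $|\theta|\le400\pi s$. The numbers $\tau=s+i\theta$ lie in a fixed region of the type in \eqref{dil}.

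Let $z\in E_j$ belong to such a sector, and put $w=e^{-\tau}z$. Then $|1-w|\le y_z+2s$. For $n\ge8K$ this gives
$$|u(w)|^2\le1+2Kj+j^2/50,\qquad|w|^n\ge e^{-j/50-8K}.$$
Hence $|f(e^{-\tau}z)|\gtrsim e^{-j/4}$, and \eqref{dil} implies $\om(E_j)\lesssim e^{pj/4}\|f\|_\om^p$.

It follows that the terms $j\ge L$ of \eqref{Ej} can be absorbed in the left side, for an integer $L$ independent of $n$. For $n\ge n_0$ we also have $|f|\gtrsim1$ on $B(1,8L^2/n^2)$. Thus
$$\om(B(1,8L^2/n^2))\lesssim\|f\|_\om^p\lesssim\om(B(1,L^2/n^2)),\qquad n\ge n_0.$$
This is the doubling condition for small radii. For the other radii, the case $n=n_0$ gives $\om(B(1,L^2/n_0^2))\gtrsim\|z^{n_0}\|_\om^p>0$, which suffices.
\end{proof}

We now turn to the consequences of \eqref{LP} for a single $\mu$.

\begin{proposition}\label{pr:single}
If $\om\in\DD(\D)$ and \eqref{LP} holds on $\HC$, then $\om\in\DDD(\D)$ and
$$\|f\|_{\tom}\lesssim\|f\|_\om,\qquad\|f\|_{\tsi}\lesssim\|f\|_\sigma,\qquad f\in\HC.$$
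\end{proposition}

\begin{proof}
\emph{Step 1.} Let $N>\alpha$ be an integer and $f(z)=(1-\overline az)^{-N}$. By \eqref{kernel} and Lemma~\ref{le:radial},
$$\mug(z)|D^\mu f(z)|\lesssim\Big(\frac{y_z}{|1-\overline az|}\Big)^\beta|f(z)|.$$
So \eqref{LP} provides $c=c(N)>0$ such that
\begin{equation}\label{cone}
\int_\D k(a,z)^{Np}\om(z)\,dA(z)\lesssim\int_{\{y_z\ge c|1-\overline az|\}}k(a,z)^{Np}\om(z)\,dA(z),\qquad a\in\D.
\end{equation}
Doubling has not been used so far. Now take $Np>\gamma$. The left side is $\gtrsim W(a)$, and by \eqref{doub} the set $\{k(a,z)<1/R\}$ contributes $O(R^{\gamma-Np}W(a))$ to the right side. The rest of the domain of integration lies in a disc $\Delta(a,r)$ with $r=r(c,R)<1$. A large $R$ gives \eqref{rev}, so $\om\in\DDD(\D)$.

\emph{Step 2.} We claim that
\begin{equation}\label{eval}
[f]\lesssim\|f\|_\om^p,\qquad f\in\HC.
\end{equation}
Otherwise there are $f_n\in\HC$ and $a_n\in\D$ such that
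$$[f_n]=1,\qquad\|f_n\|_\om\to0,\qquad|f_n(a_n)|^pW(a_n)\ge\tfrac12.$$
Put $F_n=W(a_n)^{1/p}f_n\circ\varphi_{a_n}$ and $\om_n(E)=\om(\varphi_{a_n}(E))/W(a_n)$. By \eqref{doub}, both sequences are bounded on compact sets. After passing to a subsequence, $F_n\to F\not\equiv0$ locally uniformly and $\om_n\to\om_\infty$ vaguely. By \eqref{rev}, $\om_\infty\ne0$.

Since $\int|F_n|^p\,d\om_n\to0$, the measure $\om_\infty$ is carried by the zeros of $F$. So it has an atom at a zero $w_0$ of $F$, of order $l\ge1$, say. As $\om\,dA$ has no atoms, this forces $t_n=1-|a_n|\to0$.

We first reduce to a simple zero. Take a closed disc $D_0\subset\D$ centred at $w_0$ which contains no other zero of $F$. By Hurwitz's theorem, $F_n$ has $l$ zeros $w_{n,i}$ tending to $w_0$. Define
$$g_n=\frac{f_n}{\prod_{i<l}\varphi_{w_{n,i}}\circ\varphi_{a_n}}\in\HC,\qquad G_n=W(a_n)^{1/p}g_n\circ\varphi_{a_n}.$$
Then $G_n$ converges locally uniformly to a function $G$ with a simple zero at $w_0$. Outside $\varphi_{a_n}(D_0)$ we have $|g_n|\lesssim|f_n|$, while
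$$\limsup_n\int_{D_0}|G_n|^p\,d\om_n\le\int_{D_0}|G|^p\,d\om_\infty=0.$$
Therefore $[g_n]\lesssim1$ and $\|g_n\|_\om\to0$.

Let $L\ge1$ be a constant to be chosen, and let $N=\lceil L/t_n\rceil$. With $m(x)=1/\mu_{2x+1}$, we have
\begin{equation}\label{taylor}
D^\mu(z^Ng_n)=m(N)z^N\Big(g_n+\frac{m'(N)}{m(N)}\,zg_n'+b_N(\R)g_n\Big),
\end{equation}
where $b_N(x)=\big(m(N+x)-m(N)-m'(N)x\big)/m(N)$. By \eqref{symbol} and Lemma~\ref{le:radial},
$$|b_N^{(j)}(x)|\lesssim N^{-2}(1+x/N)^\alpha(1+x)^{2-j}$$
for $j\ge2$, and integration gives the same for $j=0,1$. So \eqref{multsup} applies to $b_N$, uniformly in $N$, with $\Theta(s)=(Ns)^{-2}(1+\frac1{Ns})^\alpha$. Next, since $\mu\in\DDD$, there is $K>1$ such that for large $N$
$$\frac{m'(N)}{m(N)}=\frac2{\mu_{2N+1}}\int_0^1r^{2N+1}\log\frac1r\,\mu(r)\,dr\gtrsim\frac{M(K/N)-M(1/N)}{N\,M(1/N)}\ge\frac1N.$$

Let $z=\varphi_{a_n}(w)$, where $|w-w_0|<\eta$, $\eta$ is small and $n\ge n(\eta)$. Then $y_z\asymp t_n\asymp|\varphi_{a_n}'(w)|$, $W(z)\asymp W(a_n)$, $|G_n(w)|\lesssim\eta$ and $|G_n'(w)|\gtrsim1$. Thus the modulus of the bracket in \eqref{taylor} is at least
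$$\big(cL^{-1}-C\eta-CL^{-2}\big)W(a_n)^{-1/p},$$
with $c,C>0$ independent of $L$, $\eta$ and $n$. Fix $L$ large and then $\eta$ small, so that this is positive. At the same points, $|z|^N\ge e^{-CL}$ and $m(N)\mug(z)\gtrsim1$. Hence
$$\liminf_n\|D^\mu(z^Ng_n)\|_\sigma^p\gtrsim\liminf_n\om_n(\{|w-w_0|<\eta\})\ge\om_\infty(\{w_0\})>0.$$
Since $\|z^Ng_n\|_\om\le\|g_n\|_\om\to0$, this contradicts \eqref{LP}. So \eqref{eval} holds.

\emph{Step 3.} By \eqref{multsup}, \eqref{eval} and \eqref{LP},
$$|g(a)|^p\mug(a)^pW(a)\lesssim[I^\mu g]\lesssim\|I^\mu g\|_\om^p\lesssim\|g\|_\sigma^p,\qquad g\in\HC.$$
Take $g(z)=f(z)(\frac{y_a}{1-\overline az})^N$ with a fixed large $N$. Comparing both $\mug(z)$ and $\mug(a)$ with $M(|1-\overline az|)$, we see that $\mug(z)/\mug(a)\lesssim(y_z/y_a)^\beta k(a,z)^{-\alpha}$. Therefore
$$|f(a)|^pW(a)\lesssim\int_\D|f(z)|^p\Big(\frac{y_z}{y_a}\Big)^{\beta p}k(a,z)^{(N-\alpha)p}\om(z)\,dA(z).$$
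Integration against $dA_h(a)$ and \eqref{FR} give $\|f\|_{\tom}\lesssim\|f\|_\om$. Finally, by \eqref{tilde} and \eqref{LP},
\[\|f\|_{\tsi}\asymp\|I^\mu f\|_{\tom}\lesssim\|I^\mu f\|_\om\lesssim\|f\|_\sigma.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Proposition~\ref{pr:dilation} and Lemma~\ref{le:doubling} show that (i) implies (ii). Propositions~\ref{pr:single} and~\ref{pr:density} show that (ii) implies (iii). If (iii) holds, then $\|g\|_{\tsi}\lesssim\|g\|_\sigma$ on $\HC$ by Proposition~\ref{pr:density}. Every $\nu\sim\mu$ belongs to $\DD$ and satisfies $\om\nug^p\asymp\sigma$, so Proposition~\ref{pr:suff} gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co}]
Sufficiency is contained in Theorem~\ref{th:BB}. Assume \eqref{LP}, and let $\om$ be radial. Testing on $z^n$ gives
$$\int_\D|z|^{np}M(y_z)^p\om\,dA\lesssim M(1/n)^p\|z^n\|_\om^p.$$
Since $\mu\in\Dd$, there is $K$ such that, for all large $n$,
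$$\om(\{y_z\le4K/n\})\lesssim\|z^n\|_\om^p\le2\om(\{y_z\le K/n\}).$$
So $\om\in\DD$, and Theorem~\ref{th:poly} gives $\om\in\DDD\subset\BB$.

In the other case, there is $\kappa>0$ such that $\om(z)\lesssim\om(a)\big(|1-\overline az|^2/(y_ay_z)\big)^\kappa$. Then \eqref{cone} with $Np>\kappa+2$ gives $W(a)\lesssim\om(a)y_a^2\lesssim\om(T_2(a))$. Thus $\om\in\DDD(\D)$ and $\om\asymp\tom$, and Lemma~\ref{le:weights}(ii) applies.
\end{proof}

\section{Proof of Theorem~\ref{th:main}.}

Put $\sigma=\om\mug^p$ and $f_r(z)=f(rz)$.

Assume (i). By Theorem~\ref{th:poly}, $\om\in\DDD(\D)$ and $d_p(\sigma)>0$. Fatou's lemma, Proposition~\ref{pr:single} and Proposition~\ref{pr:dilation} with $X=\HD$ give
$$\|f\|_{\tom}\le\liminf_{r\to1^-}\|f_r\|_{\tom}\lesssim\liminf_{r\to1^-}\|f_r\|_\om\lesssim\|f\|_\om,\qquad f\in\HD.$$
Hence, by \eqref{tilde} and \eqref{LP}, every $g\in A^p_\sigma$ satisfies
$$\|g\|_{\tsi}\asymp\|I^\mu g\|_{\tom}\lesssim\|I^\mu g\|_\om\lesssim\|g\|_\sigma<\infty.$$
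Since $k(w,z)\asymp1$ for $w\in\Delta(rz,\frac12)$, we have
$$\sup_{0<r<1}|g(rz)|^p\lesssim\int_\D|g(w)|^pk(w,z)^L\,dA_h(w).$$
For large $L$, the integral of the right side against $\sigma\,dA$ is $\lesssim\|g\|_{\tsi}^p$, by \eqref{doub} for $\sigma$. So $g_r\to g$ in $A^p_\sigma$ by dominated convergence. Each $g_r$ is a uniform limit of polynomials, and (ii) follows.

Assume (ii), and let $g\in A^p_\sigma$ be the limit of polynomials $q_n$. By Proposition~\ref{pr:density}, $\{q_n\}$ is a Cauchy sequence in $A^p_{\tsi}$. Since $\tsi$ is locally bounded away from zero, $q_n$ converges locally uniformly to some $g_1\in\HD$, and $\|g_1\|_{\tsi}\lesssim\|g\|_\sigma$. The functions $g$ and $g_1$ agree almost everywhere on $\{\sigma>0\}$, which has positive area, so $g=g_1$. Together with \eqref{tilde}, this shows that
$$\|g\|_\sigma\asymp\|g\|_{\tsi}\asymp\|g\|_{\tom\mug^p},\qquad g\in\HD.$$
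By Lemma~\ref{le:weights}(ii), statement (iii) holds with $v=\tom$.

Finally, assume (iii). By \eqref{transfer}, $\|f\|_\om\asymp\|f\|_v$ on $\HD$. For $\nu\sim\mu$, Theorem~\ref{th:BB} gives
$$\|f\|_\om\asymp\|f\|_v\asymp\|D^\nu f\|_{v\nug^p}\asymp\|D^\nu f\|_{\om\nug^p},\qquad f\in\HD,$$
which is (i).\qed

\section{Proof of Theorem~\ref{th:example}.}

We work in the strip $\Pi=\{\zeta=s+i\theta:|\theta|<\pi/2\}$. For $f\in\HD$ put $F(\zeta)=f(z)$, where $z=\tanh(\zeta/2)$. Then $(1-|z|^2)|f'(z)|=2\cos\theta\,|F'(\zeta)|$.

Choose a smooth even function $N\ge\frac14$ on $\mathbb R$ with the following properties:
\begin{itemize}
\item $|N'|\le\frac1{64}$ and $|N''|\le\frac1{64}$;
\item $N=\frac14$ on $[-1,1]$ and on intervals $[s_j-1,s_j+1]$ with $s_j\to\infty$;
\item $\Phi(s)=\int_0^{|s|}N(x)\,dx$ satisfies $\limsup_{s\to\infty}\Phi(s)/s=\infty$.
\end{itemize}
This is achieved by placing higher and longer plateaus between those intervals. Let $v(\zeta)=N(s)\cos\theta$, and let $\om\,dA$ be the image in $\D$ of the finite measure $\chi_{\{v<1\}}e^{-\Phi(s)}\,ds\,d\theta$. Below, integrals over subsets of $\Pi$ are taken with respect to $ds\,d\theta$.

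For $r$ close to $1$, the points of $S(r)$ satisfy $s\ge s(r)=\log\frac1{2(1-r)}$. So $\om(S(r))\le4\pi e^{-\Phi(s(r))}$, and $\om(S(r))$ has no lower bound of the form $c(1-r)^\gamma$. By \eqref{doub}, $\om\notin\DD(\D)$.

We shall prove that
\begin{equation}\label{strip}
\int_{\{v<1\}}|F|^pe^{-\Phi}\asymp\mathcal E,\qquad\mathcal E=|F(0)|^p+\int_{\{v<1\}}(\cos\theta\,|F'|)^pe^{-\Phi},
\end{equation}
for all $F$ analytic in $\Pi$. This is enough. Indeed, $\om\asymp1$ near the origin, so $\|zf\|_\om\asymp\|f\|_\om$. Thus \eqref{strip} applied to $zf$ gives \eqref{LP} for $\mu\equiv1$, and Theorem~\ref{th:poly} provides a weight $\nu\sim1$ for which the formula fails.

\emph{The estimate of $\mathcal E$ from above.} Put $\Psi=\Phi+2\log N$, so that
$$|\Psi(s+x)+\Psi(s-x)-2\Psi(s)|\lesssim|x|+x^2.$$
Let $H$ be the Poisson integral in $\Pi$ with boundary values $\Psi(s)$ on both lines. The harmonic measure at $s+i\theta$, projected to the real axis, is symmetric about $s$ and has variance $\pi^2/4-\theta^2$. Hence $H=\Psi+O(1)$. The function $V=|F|^pe^{-H}$ is subharmonic, and $VN^2\asymp|F|^pe^{-\Phi}$.

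Take a smooth nondecreasing function $h$ with $h(t)=0$ for $t\le\frac12$ and $h(t)=\sqrt t$ for $t\ge1$. The Laplacian of $\psi=h(v)$ is $\nabla^2\psi=h''(v)|\nabla v|^2+h'(v)\nabla^2v$, where
$$\nabla^2v=(N''-N)\cos\theta\le-v/2,\qquad N^2\sin^2\theta\le|\nabla v|^2\le N^2.$$
Thus $\nabla^2\psi\le CN^2$ on $\{v<1\}$, and $\nabla^2\psi\le0$ on $\{v\ge1\}$. On $\{1\le v<2\}$ we have $-\nabla^2\psi\gtrsim N^2\sin^2\theta+v^2=N^2$.

The restriction of $\psi$ to $\Pi\cap\{|s|<s_j\}$ is nonnegative and compactly supported there, so $\int_{\{|s|<s_j\}}V\nabla^2\psi\ge0$. Using the three bounds above and letting $j\to\infty$, we obtain
\begin{equation}\label{collar}
\int_{\{v<2\}}|F|^pe^{-\Phi}\lesssim\int_{\{v<1\}}|F|^pe^{-\Phi}.
\end{equation}
If $v(\zeta)<1$, the disc with centre $\zeta$ and radius $\frac1{10}\cos\theta$ lies in $\{v<2\}$, and $\Phi$ varies by at most $1$ on it. Cauchy's estimate on these discs, Fubini's theorem and \eqref{collar} give $\mathcal E\lesssim\int_{\{v<1\}}|F|^pe^{-\Phi}$.

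\emph{The estimate of $\mathcal E$ from below.} For $\frac1{16}<t<\frac18$, the level set $\{v=t\}$ consists of the two graphs $\theta(s)=\pm\arccos(t/N(s))$, whose slopes are uniformly bounded. Let $u(s)=F(s+i\theta(s))$. Since $\Pi\cap\{|s|<1\}\subset\{v<1\}$ and $\cos\theta(0)>\frac14$, we have $|u(0)|^p\lesssim\mathcal E$. For $s>0$,
$$-(e^{-\Phi}N^{-2})'=e^{-\Phi}\big(N^{-1}+2N'N^{-3}\big)\ge\tfrac12e^{-\Phi}N^{-1}.$$
Multiply by $|u|^p$, integrate by parts on $[0,R]$, use Young's inequality, and let $R\to\infty$. Together with the same argument for $s<0$, this gives
$$\int_{\mathbb R}|u|^pe^{-\Phi}\frac{ds}N\lesssim\mathcal E+\int_{\mathbb R}\Big|\frac{u'}N\Big|^pe^{-\Phi}\frac{ds}N.$$
On these graphs $1/N\asymp\cos\theta$ and $|\partial v/\partial\theta|\asymp N$. So integration in $t$ yields
\begin{equation}\label{band}
\int_{\{1/16<v<1/8\}}|F|^pe^{-\Phi}\lesssim\mathcal E.
\end{equation}

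Now fix $s$, and use $x=\pi/2-|\theta|$ as a coordinate on either half of the vertical section. There $\{v<1\}$ is an interval with endpoints $0$ and $x_0\asymp1/N(s)$. The set $\{\frac1{16}<v<\frac18\}$ is a subinterval $I$ whose length and distance to $0$ are comparable to $x_0$. By Hardy's inequality,
$$\int_0^{x_0}|F|^p\,dx\lesssim\int_I|F|^p\,dx+\int_0^{x_0}x^p|F'|^p\,dx.$$
Since $x\asymp\cos\theta$, integration against $e^{-\Phi(s)}\,ds$ and \eqref{band} complete the proof of \eqref{strip}.\qed

\medskip

Two questions about a single $\mu\in\DDD$ are not settled here. We do not describe the weights outside $\DD(\D)$ which satisfy \eqref{LP}; by Theorem~\ref{th:example}, such a description must involve more than the order of $\mu$. We also do not know whether, for $\om\in\DD(\D)$, the validity of \eqref{LP} on all of $\HD$ for one $\mu$ already implies that the polynomials are dense in $A^p_{\om\mug^p}$.

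\end{document}
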